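\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{open-problem}{Open Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clip}{\operatorname{clip}}

\title{Finite-Size Guarantees for Chaining in Process Flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ identical plants that serve $n$ products with independent and identically distributed demands. In the $k$-chain, each product can be made in $k$ consecutive plants on a cycle. The case $k=2$ is the long chain of Jordan and Graves. The \emph{efficiency} of a chain is its expected sales divided by those of the fully flexible system. Efficiency is well understood in the limit $n\to\infty$, but the known bounds for finite systems are weaker than the limit. Simchi-Levi and Wei (2012) asked whether efficiency is nonincreasing in $n$, which would make the limit a guarantee at every size.

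We prove this guarantee without any assumption on the demand distribution: for all $k$ and $n$, the efficiency of the $k$-chain is at least its limit. Every asymptotic lower bound for chains therefore holds unchanged in finite systems.

We then turn to monotonicity itself. For every distribution, efficiency is nonincreasing from some size on. For log-concave distributions, it is nonincreasing at all sizes. We do not resolve monotonicity at all sizes for arbitrary distributions. Finally, we show that both the guarantee and monotonicity can fail when demands are only exchangeable.
\end{abstract}

\section{Introduction}

A manufacturer must decide which plants can build which products before demand is known. Equipping every plant for every product is expensive. \citet{JG95} observed that most of its benefit can be obtained with two plants per product, provided that the links form a single cycle. This design is called the \emph{long chain}. Its analogue with $k$ consecutive plants per product is the \emph{$k$-chain}.

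\paragraph{Large systems:} In the standard model there are $n$ plants of equal capacity and $n$ products with i.i.d.\ demands. Let $r_n$ be the expected sales of the chain divided by the expected sales under full flexibility. \citet{CCTZ10} showed how to compute the limit $r_\infty$ for the long chain from a random walk. \citet{WZ15} bounded $r_\infty$ for $k$-chains using only the mean and variance of demand. These results show that chains remain effective as the system grows.

\paragraph{Finite systems:} An actual firm may have five or ten plants, and a limit alone says nothing about such a system. \citet{SW12} proved that the \emph{difference} in expected sales per plant between full flexibility and the long chain is nondecreasing in $n$. When mean demand equals capacity, this gives
\begin{equation}\label{eq:old}
r_n\ \ge\ 1-\frac{1-r_\infty}{f_n},
\end{equation}
where $f_n\le 1$ is the utilization of the fully flexible system. They left open whether the \emph{ratio} $r_n$ is nonincreasing, which would improve \eqref{eq:old} to $r_n\ge r_\infty$. The difficulty is that the sales per plant of both designs grow with $n$, so a growing difference need not mean a falling ratio. The loss in \eqref{eq:old} is small for steady demand and can be total for volatile demand. For example, if each demand is ten times the capacity with probability $1/10$ and zero otherwise, then $r_\infty=0.19$, while \eqref{eq:old} is negative for ten plants.

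\subsection{Our Results}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|c|}
\hline
\textbf{Demands} & \textbf{Chain} & \textbf{Conclusion} & \textbf{Result}\\ \hline
i.i.d., arbitrary & any $k$ & $r_n\ge r_\infty$ for all $n$ & Thm~\ref{thm:limit}\\ \hline
i.i.d., arbitrary & any $k$ & $r_n\ge r_{n+1}$ for all large $n$ & Thm~\ref{thm:eventual}\\ \hline
i.i.d., log-concave & any $k$ & $r_n\ge r_{n+1}$ for all $n$ & Thm~\ref{thm:lc}\\ \hline
i.i.d., multiples of capacity & $k=2$ & $r_n\ge r_{n+1}$ for all $n$ & Prop~\ref{prop:int}\\ \hline
exchangeable & $k=2$ & $r_3<r_\infty$ is possible & Prop~\ref{prop:exch}\\ \hline
\end{tabular}
\caption{How the efficiency $r_n$ of the $k$-chain depends on the number of plants.}
\end{table}

\paragraph{Arbitrary distributions:} Our main result is that the infinite system is always the worst case.

\begin{theorem}[See Theorem~\ref{thm:limit}]
For i.i.d.\ demands, every $k\ge2$ and every $n\ge1$, we have $r_n\ge r_\infty$.
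\end{theorem}

The distribution may be unbounded or asymmetric, and its mean need not equal the capacity. The proof writes the sales of both designs as probabilities for one random walk. Full flexibility corresponds to the walk becoming negative within $n$ steps. The chain requires in addition that the walk become negative before it reaches $k-1$. The two events are monotone in the same direction, so they are positively correlated.

\begin{corollary}[See Corollary~\ref{cor:var}]
If mean demand equals capacity and the coefficient of variation is $\sigma$, then for every $n$,
\[
r_n\ \ge\ 1-\frac{\sqrt{(k-1)^2+4\sigma^2}-(k-1)}{4}.
\]
\end{corollary}

For $\sigma=1/3$, the long chain thus obtains more than $94.9\%$ of the fully flexible sales at every size. Mean--variance bounds on $r_\infty$ are due to \citet{WZ15}. What is new here is their validity for finite $n$.

\paragraph{Monotonicity:} Does each additional plant and product lower the efficiency? We show that for any fixed distribution there can be only finitely many exceptions.

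\begin{theorem}[See Theorem~\ref{thm:eventual}]
For i.i.d.\ demands and every $k\ge2$, we have $r_n\ge r_{n+1}$ for all sufficiently large $n$.
\end{theorem}

For many standard demand models there are no exceptions.

\begin{theorem}[See Theorem~\ref{thm:lc}]
For i.i.d.\ log-concave demands and every $k\ge2$, we have $r_n\ge r_{n+1}$ for all $n$.
\end{theorem}

This covers uniform and exponential demands, and normal demands conditioned to be nonnegative. With integer capacity it also covers Poisson, binomial and geometric demands. For the long chain, the conclusion holds as well for every distribution on integer multiples of the capacity (Proposition~\ref{prop:int}).

\paragraph{Dependent demands:} A statement about differences of expected sales survives mixing over distributions. Our statements about ratios do not.

\begin{proposition}[See Proposition~\ref{prop:exch}]
For some mixture of two i.i.d.\ demand sequences, the long chain has $r_3<r_\infty$.
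\end{proposition}

Our results establish the finite-size guarantee in full, but they answer the monotonicity question of \citet{SW12} only in part. The following remains open.

\begin{open-problem}
Is $r_n\ge r_{n+1}$ for every $n$ and every i.i.d.\ demand distribution?
\end{open-problem}

\noindent Proofs not given in the main text appear in the appendix.

\subsection{Additional Related Work}

\paragraph{Chains:} The closest work is \citet{SW12}. Using supermodularity, they decompose the sales of the long chain into marginal sales of open chains. Our Lemma~\ref{lem:walk} is a version of their decomposition for all $k$, written so that both designs live on one probability space. The use of a random walk with two boundaries to study the long chain goes back to \citet{CCTZ10}. \citet{DGWZ16} show that the long chain is optimal among connected designs with $2n$ links, though not among all such designs.

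\paragraph{Other sparse designs:} When the allowed loss is very small, random graphs need far fewer links than chains do \citep{CZZ15,LNWX26}. These works ask how the degree must scale with the loss. We fix the design and compare system sizes.

\paragraph{Probabilistic tools:} For full flexibility, Lemma~\ref{lem:walk} is a form of the classical cyclic-shift identities for partial sums \citep{Spitzer56}. Lemma~\ref{lem:unwind} is the standard duality between reflected and absorbed walks \citep{Siegmund76}. We prove both in the form that we need. The correlation inequalities are those of \citet{Harris60}, \citet{AD78} and \citet{KR80}. In Lemma~\ref{lem:increment} we compare adjacent sizes by sampling the larger system and deleting a uniformly random member, a coupling also used for double auctions by \citet{BGG20}.

\section{Preliminaries}

\subsection{Model}

\paragraph{Setting:} Plants and products are both indexed by $\Z_n$. We normalize the capacity of each plant to $1$. Except in Section~\ref{sec:exch}, the demands $D_1,D_2,\ldots$ are i.i.d.\ copies of a nonnegative random variable $D$ with mean $\mu\in(0,\infty]$.

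\paragraph{Sales:} A \emph{design} is a bipartite graph between products and plants. Its \emph{sales} at a demand vector $d$ are the value of a maximum flow in which product $i$ sends at most $d_i$ and each plant receives at most $1$. Write $\Gamma(S)$ for the set of plants adjacent to a set $S$ of products. By the max-flow min-cut theorem, the unmet demand is
\begin{equation}\label{eq:cut}
\max_{S\subseteq\Z_n}\Bigl(\sum_{i\in S}d_i-|\Gamma(S)|\Bigr).
\end{equation}

\subsection{Specific Designs}

\paragraph{Full flexibility:} Every product is linked to every plant. The expected sales per plant are
\[
f_n=\tfrac1n\,\E\min\{D_1+\dots+D_n,\,n\}.
\]
By the law of large numbers, $f_n\to\min\{1,\mu\}$.

\paragraph{The $k$-chain:} Fix $k\ge2$ and put $b=k-1$. Product $i$ is linked to plants $i,i+1,\ldots,i+b$ modulo $n$. For $n\le k$ this is full flexibility. We write $c_n$ for the expected sales per plant and $r_n=c_n/f_n$ for the \emph{efficiency}.

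\subsection{Additional Notation and Tools}

We write $x^+=\max\{x,0\}$ and $\clip(x)=\min\{x^+,b\}$. Coordinatewise maximum and minimum are denoted by $\vee$ and $\wedge$. We use two published inequalities.

\paragraph{Harris's inequality} \citep{Harris60,KR80}. If the events $A$ and $B$ are both increasing, or both decreasing, in finitely many independent real random variables, then $\Pr[A\cap B]\ge\Pr[A]\Pr[B]$.

\paragraph{The four functions theorem} \citep{AD78,KR80}. Equip a finite product of Borel subsets of $\mathbb R$ with a $\sigma$-finite product measure. If nonnegative measurable functions satisfy $g_1(x)g_2(y)\le g_3(x\vee y)\,g_4(x\wedge y)$ for all $x,y$, then $\int g_1\int g_2\le\int g_3\int g_4$.

\section{Arbitrary Demand Distributions}\label{sec:general}

\subsection{A General Positive Result}

Sales can be counted as capacity used or as demand served, and each count gives a random walk. The \emph{capacity walk} is
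\[
R_j=U-1+\sum_{i=1}^{j}(1-D_i)\qquad(j\ge1),
\]
where $U$ is uniform on $(0,1)$. When $\mu<\infty$, the \emph{demand walk} is
\[
W_j=Y-1+\sum_{i=2}^{j}(D_i-1)\qquad(j\ge1),
\]
where $Y$ has density $\Pr[D>y]/\mu$ on $(0,\infty)$. Both $U$ and $Y$ are independent of the demands. Let $\tau=\inf\{j:R_j<0\}$ and define
\[
F_n=\{\tau\le n\},\qquad C_n=\{\tau\le n\text{ and }R_j<b\text{ for all }j<\tau\}.
\]
Define $F_n'$ and $C_n'$ from the demand walk in the same way.

\begin{lemma}\label{lem:walk}
For every $n\ge1$ we have $f_n=\Pr[F_n]$ and $c_n=\Pr[C_n]$. If $\mu<\infty$, then also $f_n=\mu\Pr[F'_n]$ and $c_n=\mu\Pr[C'_n]$.
\end{lemma}

To see where the walks come from, pass unserved demand around the cycle as in a queue with a buffer of size $b$. A given portion of a plant's capacity is used if, looking backward, we find excess demand before we find a stretch of spare capacity large enough to empty the buffer. One turn around the cycle is enough to decide this. Full flexibility is the same queue with an unlimited buffer. Appendix~\ref{app:walk} has the details.

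The lemma shows that $c_n$ is nondecreasing. Hence it has a limit $c_\infty$, and $r_n$ converges to
\[
r_\infty=c_\infty/\min\{1,\mu\}>0.
\]
It also shows that $f_n-c_n$ is nondecreasing, which for $k=2$ is the theorem of \citet{SW12}.

\begin{theorem}\label{thm:limit}
For i.i.d.\ demands, every $k\ge2$ and every $n\ge1$, we have $r_n\ge r_\infty$.
\end{theorem}

\begin{proof}
Fix $m\ge n$. The event $C_m$ holds exactly when there is some $j\le m$ with $R_j<0$ and $R_1,\ldots,R_{j-1}<b$. This condition is preserved when the walk is lowered pointwise, and so is $F_n$. Both events are therefore increasing in the independent variables $-U,D_1,\ldots,D_m$. Their intersection is $C_n$. Harris's inequality and Lemma~\ref{lem:walk} give
\[
c_n\ge f_n\,c_m .
\]
If $\mu<\infty$, then $F'_n$ and $C'_m$ are likewise decreasing in $Y,D_2,\ldots,D_m$, with intersection $C'_n$. Thus
\[
\frac{c_n}{\mu}\ge\frac{f_n}{\mu}\cdot\frac{c_m}{\mu}.
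\]
Together these give $r_n\ge c_m/\min\{1,\mu\}$. Let $m\to\infty$.
\end{proof}

The capacity walk gives the result when demand exceeds capacity on average, and the demand walk gives it when capacity exceeds demand. Any lower bound on $r_\infty$ can now be inserted into the theorem. Appendix~\ref{app:var} derives an explicit one.

\begin{corollary}\label{cor:var}
If $\mu=1$ and $\operatorname{Var}D=\sigma^2<\infty$, then for every $n$,
\[
r_n\ \ge\ r_\infty\ \ge\ 1-\frac{\sqrt{b^2+4\sigma^2}-b}{4}\ \ge\ 1-\frac{\sigma^2}{2b}.
\]
\end{corollary}

\subsection{Beyond Independent Demands: A Negative Result}\label{sec:exch}

Suppose that a market condition is drawn first, and that demands are i.i.d.\ given this condition. We define $c_n$, $f_n$ and $r_n$ as before, with expectations over both stages.

\begin{proposition}\label{prop:exch}
For $k=2$ there is a mixture of two i.i.d.\ demand sequences for which $r_3<r_\infty$. In particular, $r_n$ is not nonincreasing.
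\end{proposition}

In one condition the chain is inefficient, and sales per plant hardly depend on $n$. In the other it is almost perfectly efficient, and sales per plant grow with $n$. Enlarging the system shifts weight toward the second condition. The calculation is in Appendix~\ref{app:exch}.

\section{Monotonicity in Large Systems}\label{sec:large}

For $N\ge1$, with $c_0=f_0=0$, let
\[
e_N=f_N-f_{N-1}=\Pr[\tau=N],\qquad a_N=c_N-c_{N-1}=\Pr[\{\tau=N\}\cap C_N].
\]
For $N\ge2$,
\begin{equation}\label{eq:criterion}
r_N\le r_{N-1}\quad\Longleftrightarrow\quad a_N\le r_{N-1}\,e_N .
\end{equation}
By Theorem~\ref{thm:limit}, a sufficient condition is $a_N\le r_\infty e_N$. In words, a walk that first becomes negative at step $N$ should be unlikely to have stayed below $b$.

\begin{theorem}\label{thm:eventual}
For every distribution of $D$ and every $k\ge2$, there is an $n_0$ such that $r_n\ge r_{n+1}$ for all $n\ge n_0$.
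\end{theorem}

The proof cuts the walk into blocks, fixes the multiset of steps in each block, and randomizes their order. Sorting a block in decreasing order never makes the walk negative earlier. If the block has enough large steps, sorting also pushes the walk up to $b$. A long walk has many independent chances for this to happen. Some care is needed because $e_N$ can be exponentially small, or zero for infinitely many $N$. We must show that walks with few large steps are negligible \emph{relative to} $e_N$. See Appendix~\ref{app:large}.

\section{Monotonicity at Every Size}\label{sec:all}

Call $D$ \emph{log-concave} if one of the following holds:
\begin{itemize}
\item $D$ has a log-concave density.
\item For some positive integer $M$, the support of $D$ is a set of consecutive points of $\frac1M\Z$, on which its mass function is log-concave.
\end{itemize}
The second case describes integer demands at plants of capacity $M$.

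\begin{theorem}\label{thm:lc}
If $D$ is log-concave, then $r_n\ge r_{n+1}$ for every $k\ge2$ and every $n\ge1$.
\end{theorem}

This inequality says that $F_n$ and $C_{n+1}$ are positively correlated \emph{given} $F_{n+1}$. Conditioning destroys the independence of the steps, so Harris's inequality no longer applies. We therefore order walks by their positions instead of their steps. Once a walk is stopped on becoming negative, the event $F_{n+1}$ is closed under pointwise maxima and minima. Log-concavity then supplies the hypothesis of the four functions theorem.

For the long chain, a second class of distributions needs no shape assumption.

\begin{proposition}\label{prop:int}
If $k=2$ and $D$ is integer-valued, then $r_n\ge r_{n+1}$ for every $n\ge1$.
\end{proposition}

Both proofs are in Appendix~\ref{app:all}.

\section{Concluding Remarks}

With i.i.d.\ demands, the asymptotic efficiency of a chain is a valid guarantee for any number of plants. It is also the best guarantee that does not depend on that number. Efficiency decreases to its limit at all sizes for log-concave demands, and from some size on for arbitrary demands. Our threshold $n_0$ depends on the distribution, and removing it is the remaining part of the question of \citet{SW12}. By Proposition~\ref{prop:exch}, a proof will have to use more than exchangeability.

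\appendix

\section{Missing Proofs from Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:walk}}\label{app:walk}

Fix $d\in[0,\infty)^{\Z_n}$ and let $s=\sum_i d_i$. For a nonempty proper subset $S$ of $\Z_n$, let $\kappa(S)$ be its number of maximal arcs. Set $\kappa(\emptyset)=\kappa(\Z_n)=0$. For any real $b>0$ define
\[
\Lambda_b(d)=\max_{S\subseteq\Z_n}\Bigl(\sum_{i\in S}(d_i-1)-b\,\kappa(S)\Bigr).
\]

\begin{lemma}\label{lem:cut}
The sales of the $k$-chain are $s-\Lambda_{k-1}(d)$. The sales under full flexibility are $s-\Lambda_b(d)$ for any $b>n+s$.
\end{lemma}

\begin{proof}
In the $k$-chain, $|\Gamma(S)|\le|S|+(k-1)\kappa(S)$, so \eqref{eq:cut} is at least $\Lambda_{k-1}(d)$. For the converse, take an inclusion-maximal maximizer $S$ of \eqref{eq:cut}. If $S$ is empty or all of $\Z_n$, then $|\Gamma(S)|=|S|$. Otherwise every maximal arc of its complement has at least $k$ elements, since a shorter arc could be added to $S$ without enlarging $\Gamma(S)$. Hence $|\Gamma(S)|=|S|+(k-1)\kappa(S)$ in all cases, which proves the first claim.

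If $b>n+s$, every nonempty proper $S$ has negative value in the definition of $\Lambda_b$. So $\Lambda_b(d)=(s-n)^+$, which proves the second claim.
\end{proof}

A \emph{periodic backlog} is a vector $v\in[0,b]^{\Z_n}$ with $v_i=\clip(v_{i-1}+d_i-1)$ for all $i$. Its \emph{overflow} and \emph{idle capacity} at $i$ are
\[
o_i=(v_{i-1}+d_i-1-b)^+,\qquad \iota_i=(1-v_{i-1}-d_i)^+ .
\]
They satisfy
\begin{equation}\label{eq:balance}
o_i=(d_i-1)+\iota_i+v_{i-1}-v_i .
\end{equation}

\begin{lemma}\label{lem:backlog}
Every periodic backlog satisfies
\[
s-\Lambda_b(d)=\sum_i\min\{1,\ v_{i-1}+d_i\}=\sum_i\min\{d_i,\ 1+b-v_{i-1}\}.
\]
\end{lemma}

\begin{proof}
The two sums are $\sum_i(1-\iota_i)$ and $\sum_i(d_i-o_i)$, which are equal by \eqref{eq:balance}. It remains to show that $\sum_i o_i=\Lambda_b(d)$.

By \eqref{eq:balance}, the overflow on an arc $I$ is at least $\sum_{i\in I}(d_i-1)-b$, and the overflow on the whole cycle is at least $s-n$. Hence $\sum_i o_i\ge\Lambda_b(d)$.

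If all $\iota_i$ vanish, then $\sum_i o_i=s-n\le\Lambda_b(d)$. Otherwise delete the positions with $\iota_i>0$, at which $v_i=o_i=0$. In each remaining arc that has positive overflow, let $I$ run from the first position of the arc to its last position with positive overflow. The backlog is $0$ just before $I$ and $b$ at the end of $I$, and $I$ has no idle capacity. So the overflow on $I$ is exactly $\sum_{i\in I}(d_i-1)-b$. These arcs $I$ are pairwise nonadjacent and contain all the overflow. Taking $S$ to be their union gives $\sum_i o_i\le\Lambda_b(d)$.
\end{proof}

Say that a sequence \emph{exits below} if it has a negative term and all earlier terms are less than $b$.

\begin{lemma}\label{lem:unwind}
Let $V_0=0$ and $V_j=\clip(V_{j-1}+x_j)$ for real numbers $x_1,\ldots,x_t$. For real $z$, we have $V_t>z$ if and only if the sequence
\[
z,\quad z-x_t,\quad z-x_t-x_{t-1},\quad\ldots,\quad z-x_t-\dots-x_1
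\]
exits below.
\end{lemma}

\begin{proof}
The case $t=0$ is immediate. Both statements hold if $z<0$, and both fail if $z\ge b$. For $z\in[0,b)$ and $t\ge1$, the inequality $V_t>z$ is equivalent to $V_{t-1}>z-x_t$. Apply induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Fix $d$ and a real $b>0$. Start the recursion $v\mapsto\clip(v+d_j-1)$ from $0$, and run it through the $t$ consecutive positions that end at $i$. The result is nondecreasing in $t$. Its limit $v_i$ defines a periodic backlog. For $u\in(0,1)$, Lemma~\ref{lem:unwind} shows that $v_{i-1}+d_i>u$ if and only if
\[
R^{i,u}_j=u-1+\sum_{l=0}^{j-1}(1-d_{i-l})\qquad(j\ge1)
\]
exits below. If this sequence has a negative term, it has one among its first $n$ terms. Indeed, $R^{i,u}_n<0$ when $s\ge n$, and $R^{i,u}_{j+n}>R^{i,u}_j$ when $s<n$. Lemma~\ref{lem:backlog} therefore gives
\begin{equation}\label{eq:capacity}
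s-\Lambda_b(d)=\sum_i\int_0^1\mathbf 1\bigl[(R^{i,u}_j)_{j\le n}\text{ exits below}\bigr]\,du .
\end{equation}

Now apply the same limiting construction to the recursion $w\mapsto\clip(w+1-d_j)$. Since $b-\clip(x)=\clip(b-x)$, the vector $(b-w_i)_i$ is also a periodic backlog. For $y\in(0,d_i)$, we have $1+w_{i-1}>y$ if and only if
\[
W^{i,y}_j=y-1+\sum_{l=1}^{j-1}(d_{i-l}-1)\qquad(j\ge1)
\]
exits below. Again the first $n$ terms decide this. When $s\le n$ we have $W^{i,y}_n=y-d_i+s-n<0$, and when $s>n$ we have $W^{i,y}_{j+n}>W^{i,y}_j$. Hence
\begin{equation}\label{eq:demand}
s-\Lambda_b(d)=\sum_i\int_0^{d_i}\mathbf 1\bigl[(W^{i,y}_j)_{j\le n}\text{ exits below}\bigr]\,dy .
\end{equation}

By Lemma~\ref{lem:cut}, these identities give the sales of the $k$-chain when $b=k-1$. When $b>n+s$ they give the fully flexible sales. In that case none of the first $n$ terms of either sequence reaches $b$, so exiting below just means having a negative term.

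Finally, take expectations over i.i.d.\ demands. The first $n$ terms of $R^{i,u}$ use $n$ distinct demands, so \eqref{eq:capacity} gives $c_n=\Pr[C_n]$ and $f_n=\Pr[F_n]$. The first $n$ terms of $W^{i,y}$ use the $n-1$ demands other than $D_i$. They are thus independent of the event $D_i>y$, and \eqref{eq:demand} gives $c_n=\mu\Pr[C'_n]$ and $f_n=\mu\Pr[F'_n]$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:var}}\label{app:var}

Let $V_0=0$, $Z_j=V_{j-1}+D_j-1$ and $V_j=\clip(Z_j)$. Put $I_j=(-Z_j)^+$, $O_j=(Z_j-b)^+$ and $J_j=I_j+O_j$. For $u\in(0,1)$, we have $1-I_j>u$ exactly when $V_{j-1}>u-D_j$. Lemmas~\ref{lem:unwind} and~\ref{lem:walk}, with the demands read in reverse order, give $1-\E I_j=c_j$. Hence $\E I_j$ converges to $\lambda=1-c_\infty=1-r_\infty$.

Since $\mu=1$, we have $\sum_{j\le m}(\E I_j-\E O_j)=\E V_m\in[0,b]$. Therefore $\bar J_m=\frac1m\sum_{j\le m}\E J_j$ converges to $2\lambda$.

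Let $h(x)=x(b-x)$. Then $\E h(Z_j)=\E h(V_{j-1})-\sigma^2$ and $h(V_j)=h(Z_j)+J_j(b+J_j)$. Summing over $j$ and applying Jensen's inequality,
\[
\sigma^2+\frac{\E h(V_m)}{m}=\frac1m\sum_{j\le m}\E\bigl[J_j(b+J_j)\bigr]\ge b\bar J_m+\bar J_m^2 .
\]
As $h$ is bounded on $[0,b]$, the limit gives $\sigma^2\ge2b\lambda+4\lambda^2$. So $\lambda\le(\sqrt{b^2+4\sigma^2}-b)/4\le\sigma^2/(2b)$. Theorem~\ref{thm:limit} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:exch}}\label{app:exch}

Let $0<p<1/3$. In the first condition, demand is $3$ with probability $p$ and $0$ otherwise. For $n\ge2$, the event $C_n$ holds exactly when $D_1=3$ or $D_2=3$. Thus $c_3=c_\infty=2p-p^2$. Also $f_3=1-(1-p)^3$ and $f_n\to3p$.

In the second condition, demand is $1\pm\frac1{16}$ with equal probabilities. Then $f_3=63/64$ and $f_n\to1$. For $n=3$, every nonempty proper set has negative value in $\Lambda_1$, so $c_3=f_3$. Corollary~\ref{cor:var} gives $c_\infty\ge511/512$.

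Choose the two conditions with probabilities $1/(1+p)$ and $p/(1+p)$. As $p\to0$, the mixture satisfies
\[
r_3=\frac{2p-p^2+\frac{63}{64}p}{1-(1-p)^3+\frac{63}{64}p}\longrightarrow\frac{191}{255},
\qquad
r_\infty\ge\frac{2p-p^2+\frac{511}{512}p}{4p}\longrightarrow\frac{1535}{2048}.
\]
Since $191/255<0.7491<0.7495<1535/2048$, every sufficiently small $p$ works. \qed

\section{Missing Proofs from Section~\ref{sec:large}}\label{app:large}

Write $\xi_j=1-D_j$ for the steps of the capacity walk. If $\xi_1\ge0$ almost surely, or $\xi_1\le0$ almost surely, then $f_n$ is constant. In that case $a_N=e_N=0$ for $N\ge2$ and there is nothing to prove. We assume from now on that $\xi_1$ takes both signs with positive probability.

\begin{lemma}\label{lem:increment}
Let $N\ge2$ and $Z=\xi_1+\dots+\xi_N$. Then $e_N=\E[\omega]/(N(N-1))$, where
\[
\omega=\begin{cases}\sum_{i\le N}(\xi_i-Z)^+&\text{if }Z\ge0,\\[2pt] \sum_{i\le N}(Z-\xi_i)^+&\text{if }Z<0.\end{cases}
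\]
\end{lemma}

\begin{proof}
We have $f_N=1-\E[Z^+]/N$. Deleting a uniformly random one of the $N$ demands leaves $N-1$ i.i.d.\ demands. Hence
\[
N(N-1)\,e_N=\E\Bigl[\sum_i(Z-\xi_i)^+-(N-1)Z^+\Bigr].
\]
For $Z<0$ the integrand is $\omega$. For $Z\ge0$ it is also $\omega$, because $\sum_i(Z-\xi_i)=(N-1)Z$.
\end{proof}

\begin{lemma}\label{lem:quiet}
There are $\varepsilon,\theta>0$ and a sequence $\eta_N\to0$ with the following property. If $Q_N$ is the event that fewer than $\theta N$ of $\xi_1,\ldots,\xi_N$ have absolute value at least $\varepsilon$, then $\Pr[Q_N]\le\eta_Ne_N$ for all $N\ge3$.
\end{lemma}

\begin{proof}
If $\xi_1$ has only two support points, both are nonzero. Then $\Pr[Q_N]=0$ for small $\varepsilon$ and $\theta=1/2$.

Otherwise there are support points $-\beta<\gamma<\alpha$ with $\alpha,\beta>0$. Let
\[
\delta=\tfrac1{10}\min\{\alpha,\ \beta,\ \alpha-\gamma,\ \gamma+\beta\}.
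\]
Call a step \emph{up}, \emph{middle} or \emph{down} if it is within $\delta$ of $\alpha$, $\gamma$ or $-\beta$, respectively. Let $q>0$ be the smallest of these three probabilities, and let $p=\Pr[\xi_1=0]$. Consider the following event, in which $z$ denotes the sum of the preceding steps.
\begin{itemize}
\item Step $1$ is up and step $2$ is down.
\item Each of steps $3,\ldots,N-1$ is either zero or \emph{corrective}, meaning up if $z<0$ and down if $z\ge0$.
\item Step $N$ is up if $z\le-4\delta$, down if $z\ge4\delta$, and middle otherwise.
\end{itemize}
Up and down steps are nonzero, so this event has probability at least $q^3(p+q)^{N-3}$. On it, the partial sums through step $N-1$ lie in $[-\beta-\delta,\alpha+\delta]$. In each of the three cases for the last step, it follows that $Z\in[-\beta+3\delta,\alpha-3\delta]$. Then $\xi_1-Z\ge2\delta$ and $Z-\xi_2\ge2\delta$, so $\omega\ge2\delta$. By Lemma~\ref{lem:increment},
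\[
e_N\ge\frac{2\delta q^3}{N^2}\,(p+q)^{N-3}.
\]

Choose $\varepsilon$ with $\Pr[|\xi_1|<\varepsilon]\le p+q/2$. For $\theta<1/2$, a union bound gives
\[
\Pr[Q_N]\le\binom{N}{\lfloor\theta N\rfloor}(p+q/2)^{(1-\theta)N}\le\Bigl(e^{H(\theta)}(p+q/2)^{1-\theta}\Bigr)^N,
\]
where $H(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$. For small $\theta$ the base is less than $p+q$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
Take $\varepsilon$ and $\theta$ from Lemma~\ref{lem:quiet}, and fix an integer $\ell\ge2$ with $\varepsilon\theta\ell/2\ge3b$. Split the indices $2,\ldots,N-1$ into consecutive blocks of length $\ell$, with fewer than $\ell$ left over. Call a block \emph{rough} if the absolute values of its steps sum to at least $3b$. A block that is not rough has fewer than $\theta\ell/2$ steps of absolute value at least $\varepsilon$. At most $\ell+1$ of the $N$ indices lie outside the blocks. So outside $Q_N$ there are at least $g_N=\theta N/(2\ell)-2$ rough blocks.

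Condition on $U$, on the steps outside the blocks, and on the multiset of steps in each block. This determines whether $Q_N$ holds, which blocks are rough, and the position of the walk everywhere except inside blocks. The orders of the blocks are independent uniform permutations. Consider a conditioning for which $Q_N$ fails and $\tau=N$ has positive probability. Then $\tau=N$ holds exactly when the order of every block is \emph{admissible}, meaning that it keeps the walk nonnegative inside that block. Given $\tau=N$, the orders are therefore still independent, and each is uniform among its admissible orders.

A decreasing order is always admissible. Its partial sums are concave, so they are at least the smaller of the two endpoint positions. In a rough block, a decreasing order also makes the walk reach $b$ before time $N$:
\begin{itemize}
\item If the sum of the block has absolute value at least $b$, then one of its two nonnegative endpoint positions is at least $b$.
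\item Otherwise its positive steps sum to at least $(3b-b)/2=b$, and they are taken first.
\end{itemize}
So each rough block independently rules out $C_N$ with conditional probability at least $1/\ell!$. Averaging over the conditioning gives, for large $N$,
\[
a_N\le\Pr[Q_N]+(1-1/\ell!)^{g_N}e_N\le\bigl(\eta_N+(1-1/\ell!)^{g_N}\bigr)e_N .
\]
The coefficient of $e_N$ tends to zero, so it is eventually at most $r_\infty$. By Theorem~\ref{thm:limit}, $r_\infty\le r_{N-1}$. Now apply \eqref{eq:criterion}.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:all}}\label{app:all}

\subsection{Proof of Theorem~\ref{thm:lc}}

Suppose first that $D$ has a log-concave density $g$, extended by zero to $\mathbb R$. Let $X_j=R_j$ for $j<\tau$ and $X_j=-1$ for $j\ge\tau$. This is a Markov chain on $\Omega=\{-1\}\cup[0,\infty)$. Give $\Omega$ the measure with a unit atom at $-1$ and Lebesgue measure on $[0,\infty)$. The variable $X_1$ has some density $\pi$. For $x,y\ge0$, the transition density is
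\[
K(x,y)=g(x+1-y),\qquad K(x,-1)=\int_{-\infty}^0g(x+1-t)\,dt,
\]
together with $K(-1,y)=0$ and $K(-1,-1)=1$. We claim that
\begin{equation}\label{eq:tp}
K(x,y)K(x',y')\ge K(x,y')K(x',y)\qquad\text{whenever }x<x'\text{ and }y<y'.
\end{equation}
If $x=-1$, the right side is zero. Otherwise, for every real $t<y'$, log-concavity gives
\[
g(x+1-t)\,g(x'+1-y')\ge g(x+1-y')\,g(x'+1-t),
\]
since the two arguments on the left lie between those on the right and have the same sum. For $y\ge0$ take $t=y$. For $y=-1$ integrate over $t<0$. This proves \eqref{eq:tp}.

On $\Omega^n$ define
\[
\rho(x)=\pi(x_1)\,K(x_1,x_2)\cdots K(x_{n-1},x_n)\,K(x_n,-1).
\]
This is the density of $(X_1,\ldots,X_n)$ restricted to the event $F_{n+1}$. Applying \eqref{eq:tp} to each factor gives $\rho(x)\rho(y)\le\rho(x\vee y)\rho(x\wedge y)$.

Let $A=\{x:x_n=-1\}$ and $B=\{x:\max_jx_j<b\}$. If $x\in A$ and $y\in B$, then $x\wedge y\in A\cap B$. The four functions theorem, applied to $\rho\mathbf 1_A$, $\rho\mathbf 1_B$, $\rho$ and $\rho\mathbf 1_{A\cap B}$, yields
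\[
\int_A\rho\int_B\rho\ \le\ \int\rho\int_{A\cap B}\rho .
\]
By Lemma~\ref{lem:walk}, this reads $f_n\,c_{n+1}\le f_{n+1}\,c_n$, as required.

In the lattice case, replace $U$ by $\lfloor MU\rfloor/M$. All steps and both thresholds $0$ and $b$ lie in $\frac1M\Z$, so the events $F_n$ and $C_n$ are unchanged. The walk now lives on $\frac1M\Z$, and the same proof applies with counting measure and the mass function of $D$. \qed

\subsection{Proof of Proposition~\ref{prop:int}}

Here $b=1$. Let $p_i=\Pr[D=i]$. The only position in $[0,1)$ that the capacity walk can visit is $U$. Hence $a_1=e_1$, and for $j\ge2$,
\[
a_j=p_0\,p_1^{\,j-2}\,\Pr[D\ge2].
\]
A demand of $1$ is a step of size zero. Inserting it as the second step of a walk with $\tau=j\ge2$ gives a walk with $\tau=j+1$, so $e_{j+1}\ge p_1e_j$. For $2\le j\le n$ it follows that
\[
a_{n+1}e_j=a_j\,p_1^{\,n+1-j}e_j\le a_je_{n+1}.
\]
The inequality $a_{n+1}e_1\le a_1e_{n+1}$ also holds, since $a_1=e_1$ and $a_{n+1}\le e_{n+1}$. Summing over $j\le n$ gives $a_{n+1}f_n\le c_ne_{n+1}$. By \eqref{eq:criterion}, $r_{n+1}\le r_n$. \qed

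\end{document}
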